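\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,setspace}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline}
\newcommand{\hi}{\overline}

\title{Separation and Bundling in\\ Multidimensional Sequential Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist contracts with a buyer before the buyer learns their valuations for several goods. \cite{Gao} shows that separate sales is optimal when the marginals are stochastically ordered and regular and the copula does not vary with the buyer's initial information. With strictly ordered marginals, I give a necessary and sufficient condition for separate sales to be optimal. It allows any copula, and applies whenever one good is regular or two goods are independent. For independent goods it needs no regularity at all: Separate sales is optimal exactly when the first-order approach is valid for every good. I also solve for the optimal mechanism, for any number of goods, when the goods are strictly regular and the copula varies slowly. It is a menu of deterministic bundle price lists. Counterexamples show that neither result holds without qualification.
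\end{abstract}

\onehalfspacing

\section{Introduction}

A firm that sells memberships chooses what to charge for joining and what members later pay for each product. Should those later prices depend on what else the member buys? \cite{Gao} shows that they should not under three assumptions: Higher initial types have stochastically higher valuations for every good, each good is regular, and the copula of valuations is the same for all types. He asks how far beyond these assumptions separate sales remains optimal. A second question is what the firm should do when it is not.

Theorem \ref{main} answers the first question. A change in the copula across types lets the seller screen with contracts that are not additive across goods. Such contracts also distort the allocation. Separate sales is optimal if and only if the distortion outweighs the screening gain on each region of valuations where a given bundle is bought. Within an explicit bound on the speed at which the copula changes, this reduces to $2^n-n-1$ equations per type for $n$ goods: The copula must be stationary at the percentiles of the strike prices. Elsewhere it is free to move.

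The difficult direction is necessity, since a contract that is better for one type may violate global incentive constraints. I show that the seller can relax all of these constraints at no first-order cost. With one regular good, it suffices to tilt that good's price schedule. With two independent goods, a bundle surcharge can act as a scoring rule for the buyer's initial report. One consequence is that with independent goods, the seller never wants to iron across types good by good.

Theorem \ref{lists} answers the second question in a neighborhood of every strictly regular environment with an invariant copula. The optimal mechanism is essentially unique and uses no lotteries. Each type pays an upfront fee for a list of bundle prices, and the bundle premia solve a linear system to first order.

Section \ref{example} gives an example and Section \ref{related} discusses related work. Section \ref{model} sets up the model. Sections \ref{separate} and \ref{bundling} present the two theorems, Section \ref{limits} shows that their qualifications cannot be removed, and Section \ref{discussion} concludes. Proofs are in the Appendix.

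\subsection{Illustrative Example}\label{example}

There are two goods. The buyer's initial type $\gamma$ is uniform on $[0,1]$, and each valuation has density $(1+\gamma\theta/3)/2$ on $[-1,1]$. If a good is sold alone, type $\gamma$ buys an option with strike price
$$p(\gamma)=\frac{\sqrt{10-\gamma^2}-3}{1+\gamma}.$$
Let $z^1,z^2$ be the percentiles of the two valuations, and let $z_*$ be the percentile of $p(\gamma)$.

First suppose the percentiles have joint density
$$1+\tfrac{b\gamma}{2}\left[\cos(\pi z^1)\cos(2\pi z^2)-\cos(2\pi z^1)\cos(\pi z^2)\right].$$
The copula varies with $\gamma$, but by antisymmetry the probability that both percentiles are below $z_*$ is always $z_*^2$. By Corollary \ref{finite}, separate sales is optimal whenever $|b|\le1/4$.\footnote{In the notation below, $\partial_\theta(f^j\phi^j)=\frac12+\frac{\theta(1+\gamma)}6\ge\frac12f^j$. So \eqref{bound} follows from $2(1-\gamma)|b|\le\frac12(1-|b|\gamma)$.}

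Next suppose the density is $1+b\gamma(1-2z^1)(1-2z^2)$ with $0<|b|<1$. Now separate sales is never optimal. For small $b$, Theorem \ref{lists} shows that the seller posts prices, and that the pair costs
$$\frac{3b(1-\gamma)z_*(1-z_*)}{\sqrt{10-\gamma^2}}+o(b)$$
more than the two goods bought singly. There is a bundle premium if higher types have more positively related valuations, and a discount in the opposite case.

Finally, let the goods be independent, but change the distribution of $\gamma$ so that the price that is best for each type is not monotone in $\gamma$. Let $I_j$ indicate that good $j$ is bought, and let $y(\gamma)$ be the probability that type $\gamma$ buys a good at the strike price attached to report $\gamma'$. Add to that report the surcharge
$$\epsilon\,(I_1-y(\gamma'))(I_2-y(\gamma')).$$
To first order, type $\gamma$ expects to pay $\epsilon(y(\gamma)-y(\gamma'))^2$. This is zero for a truthful buyer and positive for everyone else. The surcharge also leaves each good's average marginal price unchanged, so the distortion is of order $\epsilon^2$. The seller can spend the new slack on moving toward the nonmonotone prices, and separate sales is not optimal.

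\section{Related Literature}\label{related}

The closest paper is \cite{Gao}, which extends \cite{CourtyLi} to several goods. I use its model, its virtual values, and its reduction of revenue to a functional of the buyer's continuation utility. Its main theorem is the case of the sufficiency half of Theorem \ref{main} in which the copula is invariant and every good is regular. It also gives a sufficient condition for separate sales with independent irregular goods. Corollary \ref{indep} gives the exact condition.

Next is the literature on dynamic screening with one good. The envelope formula and the integral form of the incentive constraints are as in \cite{EsoSzentes} and \cite{PST}. \cite{BattagliniLamba} study failures of the first-order approach, and \cite{LiShi} show that lotteries can then be optimal. I therefore allow separate sales to use lotteries. The surcharge above combines the quadratic scoring rule of \cite{Brier} with the idea, due to \cite{JacksonSonnenschein}, that linking independent decisions relaxes incentive constraints. \cite{Mikami} uses reports on one item to create slack on another in a static auction with finitely many values.

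Finally, I borrow from static bundling. The finite test below is a dynamic counterpart of the local argument of \cite{MMW}. Checking optimality one purchase region at a time follows \cite{ManelliVincent} and \cite{DDT}. In particular, the first part of Lemma \ref{static} is the optimal menu theorem of \cite{DDT} for a different signed measure, and I include a direct proof. What is new is that this type-by-type condition is necessary in the dynamic problem, and that it can be verified for all slowly varying copulas. The verification uses a weighted Poincar\'e inequality of the kind in \cite{BoasStraube}. \cite{Carroll} obtains separate sales from robustness to the joint distribution, and \cite{Kwak} characterizes when it is optimal for every distribution of a one-dimensional static type.

\section{Model}\label{model}

There are $n\ge2$ goods. The buyer first learns $\gamma\in\Gamma=[\lo\gamma,\hi\gamma]$, whose distribution $G$ has a positive $C^1$ density $g$. Write $h=(1-G)/g$. After contracting, the buyer learns $\theta\in\Theta=\prod_j[\lo\theta^j,\hi\theta^j]$, whose density $f(\theta|\gamma)$ is positive and $C^2$ on $\Theta\times\Gamma$. Valuations are net of cost, and $\lo\theta^j<0<\hi\theta^j$.\footnote{\cite{Gao} needs only $C^1$ densities and does not restrict signs. His mechanism always allocates a good with $\lo\theta^j\ge0$ and never allocates one with $\hi\theta^j\le0$.} Superscripts index goods and marginals, $F^j_\gamma$ is a partial derivative, and $\E_\gamma$ is the expectation given $\gamma$.

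A mechanism specifies an upfront fee $t_1(\gamma)$, an allocation $q(\gamma,\theta)\in[0,1]^n$, and a later payment $t_2(\gamma,\theta)$. The buyer's payoff is $q\cdot\theta-t_1-t_2$. A mechanism is \emph{feasible} if truthful reporting is optimal in both periods and every $\gamma$ expects a nonnegative payoff. It is \emph{optimal} if it maximizes expected revenue among feasible mechanisms.

A \emph{contract} is a convex function $u$ on $\Theta$ with $\nabla u\in[0,1]^n$ almost everywhere. Second-period incentive compatibility says that $u_\gamma(\theta)=q(\gamma,\theta)\cdot\theta-t_2(\gamma,\theta)$ is a contract with subgradient $q$. Constants can be moved into $t_1$, so I identify contracts that differ by a constant. With the normalization $u(\lo\theta)=0$, they form a compact convex set in the uniform norm.

A \emph{price list} $P=(P_S)_{S\subseteq\{1,\dots,n\}}$ gives the contract
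$$u_P(\theta)=\max_S\Big\{\sum_{j\in S}\theta^j-P_S\Big\}.$$
Let $R_S(P)\subseteq\Theta$ be the region where $S$ attains the maximum. Strike prices $p\in\Theta$ give the list $P_S=\sum_{j\in S}p^j$. I write $u_p=\sum_j(\theta^j-p^j)^+$ for its contract and $R_S(p)$ for its regions, which are boxes. Every contract that is additive across goods is an average of the $u_p$, that is, a lottery over strike prices.

A mechanism is \emph{separate} if it is the sum of $n$ feasible one-good mechanisms, each leaving zero to type $\lo\gamma$. It is an \emph{option menu} if, in addition, its strike prices $p^j(\gamma)$ are deterministic and weakly decreasing. \emph{Separate sales is optimal} means that some separate mechanism is optimal.

\subsection{Assumptions}

Let $C(z|\gamma)$ be the copula, with density $c$, and write $z^j=F^j(\theta^j|\gamma)$. Define the virtual values and the \emph{dependence score} by
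$$\phi^j(\gamma,\theta^j)=\theta^j+h(\gamma)\frac{F^j_\gamma(\theta^j|\gamma)}{f^j(\theta^j|\gamma)},\qquad \sigma(\gamma,\theta)=\frac{c_\gamma(z|\gamma)}{c(z|\gamma)}.$$
The assumptions of \cite{Gao} are:
\begin{itemize}
\item[A1.] $F^j_\gamma\le0$ for every $j$.
\item[A2.] Every $\phi^j$ is weakly increasing in both arguments.
\item[A3.] $\sigma\equiv0$.
\end{itemize}
I also use strict versions of the first two:
\begin{itemize}
\item[A1$^+$.] $F^j_\gamma(\theta^j|\gamma)<0$ for every $j$, every $\gamma$, and every interior $\theta^j$.
\item[A2$^+$.] Every $\phi^j(\gamma,\cdot)$ has a unique zero, at which both partial derivatives of $\phi^j$ are positive.
\end{itemize}
Some strictness is needed for a converse. If the marginals do not depend on $\gamma$, zero strike prices extract all surplus whatever the copula does.

Call $p^j$ \emph{pointwise optimal} at $\gamma$ if it maximizes $\int_{p^j}^{\hi\theta^j}\phi^jf^j\,d\theta^j$. Since $F^j_\gamma$ vanishes at both ends of the support, $\phi^j$ is negative near $\lo\theta^j$ and positive near $\hi\theta^j$, uniformly in $\gamma$. Pointwise optimal prices are therefore zeros of $\phi^j$ in a fixed compact set of interior prices. The same is true if $h$ is replaced by any bounded weight.

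The converse needs just one of the following conditions:
\begin{itemize}
\item[N1.] Some good has a weakly decreasing selection of pointwise optimal prices.
\item[N2.] Some two goods are independent conditional on each $\gamma$.
\item[N3.] The mechanism is an option menu in which no two types have the same price vector.
\end{itemize}
N1 holds as soon as a single good satisfies A2 or A2$^+$.

\section{Characterizing Separate Sales}\label{separate}

Let $\mathcal K_S$ be the set of Lipschitz convex functions on $\Theta$ that weakly decrease in $\theta^j$ for $j\in S$ and weakly increase in $\theta^j$ for $j\notin S$. Strike prices $p$ \emph{pass the test} at $\gamma$ if
\begin{align}
&\phi^j(\gamma,p^j)=0&&\text{for all }j,\tag{T1}\label{T1}\\
&\E_\gamma\big[\one_{R_S(p)}\,(\nabla w\cdot\phi-h\,w\,\sigma)\big]\le0&&\text{for all }S\text{ and all }w\in\mathcal K_S.\tag{T2}\label{T2}
\end{align}
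A function $w\in\mathcal K_S$ is a direction in which the contract can be changed where $S$ is bought. The first term in \eqref{T2} is the resulting change in virtual surplus. The second is the rent saved by screening on dependence.

\begin{theorem}[Characterization of Separate Sales]\label{main}
Suppose A1 holds. A separate mechanism is optimal if, for almost every $\gamma$, its strike prices pass the test with probability one. If A1$^+$ and at least one of N1--N3 hold, this condition is also necessary.
\end{theorem}

Under A2 and A3, the smallest zeros of the $\phi^j$ form an option menu, $\sigma=0$, and $\nabla w\cdot\phi\le0$ on $R_S(p)$. This recovers the theorem of \cite{Gao}.

The proof has three steps. The first is to write the seller's problem in terms of contracts. Define the \emph{marginal rent} of a contract and the type-by-type objective by
$$D(u,\gamma)=\int_\Theta u\,f_\gamma(\theta|\gamma)\,d\theta,\qquad L_\gamma(u)=\E_\gamma[\theta\cdot\nabla u]-h(\gamma)D(u,\gamma).$$
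For a measurable family of contracts $u=(u_\gamma)$, define
$$J(u)=\int_\Gamma L_\gamma(u_\gamma)\,dG,\qquad U(\gamma)=\int_{\lo\gamma}^\gamma D(u_t,t)\,dt,$$
$$s_u(\gamma',\gamma)=\int_{\gamma'}^{\gamma}\big[D(u_t,t)-D(u_{\gamma'},t)\big]\,dt.$$
The \emph{slack} $s_u(\gamma',\gamma)$ is what type $\gamma$ loses by reporting $\gamma'$. All three are linear in $u$.

\begin{lemma}\label{formulation}
A feasible mechanism has $s_u\ge0$ and revenue at most $J(u)$. Any family with $s_u\ge0$ and $U\ge0$ is implemented by a feasible mechanism with revenue $J(u)$. Moreover,
\begin{equation}\label{L}
L_\gamma(u)=\E_\gamma[\nabla u\cdot\phi-h\,u\,\sigma]=\int u\,d\mu_\gamma,
\end{equation}
where $\mu_\gamma$ has density $-\operatorname{div}(\phi f)-h\sigma f$ inside $\Theta$ and density $(\phi\cdot\mathbf n)f$ on its faces, with $\mathbf n$ the outward normal.
\end{lemma}

For additive contracts only the marginals matter:
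\begin{equation}\label{add}
D(u_p,\gamma)=-\sum_j\int_{p^j}^{\hi\theta^j}F^j_\gamma\,d\theta^j,\qquad L_\gamma(u_p)=\sum_j\int_{p^j}^{\hi\theta^j}\phi^jf^j\,d\theta^j.
\end{equation}
So under A1, weakly decreasing strike prices are always feasible.

The second step is to maximize $L_\gamma$. Let $z_*^j=F^j(p^j|\gamma)$, and define the \emph{drift} of bundle $S$ by
$$d_S(\gamma)=\E_\gamma[\sigma\one_{R_S(p)}].$$
This is the rate at which the probability of buying $S$ changes with $\gamma$ when the percentiles $z_*$ are held fixed. Because the marginals of a copula are fixed, $d(\gamma)=0$ amounts to $2^n-n-1$ equations. For two goods it reads $C_\gamma(z_*|\gamma)=0$.

\begin{lemma}\label{static}
Fix $\gamma$. The contract $u_p$ maximizes $L_\gamma$ if and only if $p$ passes the test. Passing the test implies $hd=0$. Conversely, an interior $p$ with $hd=0$ passes the test if
\begin{equation}\label{bound}
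\frac{c(z|\gamma)\,f^j(\theta^j|\gamma)\,\phi^j(\gamma,\theta^j)}{z^j-z_*^j}\ \ge\ 2h\max|c_\gamma(\cdot|\gamma)|\quad\text{for all $j$ and all $\theta$ with }\theta^j\ne p^j.
\end{equation}
All of this remains true if $h(\gamma)$ is replaced throughout by another nonnegative number.
\end{lemma}

The third step shows that an optimal separate mechanism must maximize $L_\gamma$ type by type. If it does not, I mix in a small weight $\delta$ on a better family. This gains order $\delta$ but violates incentive constraints by order $\delta$. It therefore suffices to create slack of order $\epsilon$ at a cost of order $\epsilon^2$. Under N2, the scoring rule from the example does this. Call an additive contract \emph{$\eta$-interior} if, with probability at least $1/2$, both $p^1$ and $p^2$ are at least $\eta$ from the ends of their supports.

\begin{lemma}\label{link}
Suppose A1$^+$ holds and goods $1$ and $2$ are conditionally independent. For each $\eta>0$ there are $\kappa,K,\epsilon_0>0$ with the following property. For every $\eta$-interior contract $u$, every $\gamma'$, and every $\epsilon\in(0,\epsilon_0)$, there is a contract $u^\epsilon$, measurable in $(u,\gamma')$, such that
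$$D(u^\epsilon,\gamma')=D(u,\gamma'),\qquad L_{\gamma'}(u^\epsilon)\ge L_{\gamma'}(u)-K\epsilon^2,$$
$$\E_\gamma[u^\epsilon-u]-\E_{\gamma'}[u^\epsilon-u]\le-\kappa\epsilon(\gamma-\gamma')^2\quad\text{for all }\gamma.$$
\end{lemma}

Three consequences follow. The first identifies exactly how far A2 can be weakened for independent goods.

\begin{corollary}[Independent Goods]\label{indep}
Suppose A1$^+$ holds and all goods are conditionally independent. A separate mechanism is optimal if and only if almost surely all of its strike prices are pointwise optimal. If pointwise optimal prices are unique, separate sales is optimal if and only if they are weakly decreasing in $\gamma$.
\end{corollary}

The second replaces A3 with a finite test.

\begin{corollary}[Finite Test]\label{finite}
Suppose A1$^+$ and A2 hold, and let $p^j(\gamma)$ be the smallest zero of $\phi^j(\gamma,\cdot)$. If separate sales is optimal, then $d(\gamma)=0$ for almost every $\gamma$. The converse holds if \eqref{bound} holds for almost every $\gamma$.
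\end{corollary}

The third says what A3 itself characterizes.

\begin{corollary}[Unknown Marginals]\label{allmarg}
A positive $C^2$ family of copula densities makes separate sales optimal for all $G$ and all marginals satisfying A1$^+$ and A2 if and only if it satisfies A3.
\end{corollary}

\section{Optimal Bundling When A3 Fails}\label{bundling}

Fix $G$ and marginals satisfying A1$^+$ and A2$^+$. Let $p(\gamma)$ be the vector of zeros of the virtual values and $P^0(\gamma)$ the corresponding price list. Fix a positive $C^2$ copula density $c_0$ that does not depend on $\gamma$, and let $f_0$ be the resulting joint density. Define
$$(\Delta_\gamma b)_S=\sum_j\omega_{S,j}\,(b_S-b_{S\triangle\{j\}}),\qquad \omega_{S,j}=\frac{\partial\phi^j}{\partial\theta^j}(\gamma,p^j)\int_{R_S(p)\cap R_{S\triangle\{j\}}(p)}f_0,$$
where the integral is over the common face of the two boxes. This is the Laplacian of the hypercube of bundles with positive edge weights. It maps lists with $b_\emptyset=0$ bijectively onto vectors that sum to zero, such as $d(\gamma)$.

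\begin{theorem}[Optimality of Bundle Price Lists]\label{lists}
There is $\epsilon_0>0$ such that the following hold for every copula family with $\|c-c_0\|_{C^2([0,1]^n\times\Gamma)}\le\epsilon_0$.
\begin{enumerate}
\item An optimal mechanism exists. In every optimal mechanism, almost every type $\gamma$ receives the deterministic price list $P(\gamma)$, which is the unique solution near $P^0(\gamma)$ of
$$P_\emptyset=0,\qquad\mu_\gamma(R_S(P))=0\ \text{ for all }S.$$
\item Separate sales is optimal if and only if $d\equiv0$.
\item As $c\to c_0$ in $C^2$, uniformly in $\gamma$,
$$P(\gamma)-P^0(\gamma)=h\,\Delta_\gamma^{-1}d+o(h|d|),$$
and the gain over separate sales is $\left(\frac12+o(1)\right)\int_\Gamma h^2\,d\cdot\Delta_\gamma^{-1}d\;dG$.
\end{enumerate}
\end{theorem}

The reason lotteries do not help is that the available changes to a contract have different costs. Moving bundle prices affects only buyers near the strike prices, whose virtual values are close to zero, so the cost is of second order. Any other change distorts the allocation of buyers with nonzero virtual values and has a first-order cost. A slowly varying copula can pay for the former but not the latter. The proof makes this comparison uniform over all contracts.

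\section{Limits of the Two Theorems}\label{limits}

One would like Theorem \ref{main} to hold under A1$^+$ alone. It does not.

\begin{proposition}[N1--N3 Cannot Be Dropped]\label{pool}
There is a two-good environment satisfying A1$^+$ in which an option menu is optimal although \eqref{T1} fails for a positive measure of types.
\end{proposition}

In this example both goods are ironed over the same types, and the dependence is chosen so that a bundle surcharge cannot tell those types apart. With the same marginals and independent goods, Corollary \ref{indep} shows that separate sales is not optimal. In particular, A2 cannot simply be deleted from the theorem of \cite{Gao}.

One would also like price lists to be optimal, and the finite test to be sufficient, however quickly the copula varies. Both statements are false. As in the static examples of \cite{HartReny}, lotteries can be needed.

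\begin{proposition}[Lotteries Can Be Needed]\label{lottery}
Let $n=2$, and fix any $G$ and marginals satisfying A1$^+$ and A2$^+$. There are joint densities with these marginals, arbitrarily close to $f^1f^2$ in the uniform norm, such that $d\equiv0$ and separate sales is best among deterministic mechanisms, yet some feasible mechanism earns strictly more.
\end{proposition}

\section{Discussion}\label{discussion}

The two assumptions relaxed here play different roles. Invariance of the copula is far more than separate sales requires: For slowly varying copulas, only the behavior at the strike prices matters. Regularity is close to necessary: With independent goods, any incentive constraint that is costly to the seller of one good makes bundling profitable.

Two questions remain. First, I do not characterize separate sales when N1--N3 all fail. Proposition \ref{pool} shows that such a characterization must account for binding global incentive constraints. Second, the neighborhood in Theorem \ref{lists} is not explicit. It would be useful to know for which familiar copula families price lists remain optimal over the whole parameter range.

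\begin{thebibliography}{99}\small
\bibitem[Battaglini and Lamba(2019)]{BattagliniLamba} Battaglini, M. and R. Lamba (2019). Optimal dynamic contracting: The first-order approach and beyond. \emph{Theoretical Economics} 14, 1435--1482.
\bibitem[Boas and Straube(1988)]{BoasStraube} Boas, H. and E. Straube (1988). Integral inequalities of Hardy and Poincar\'e type. \emph{Proceedings of the American Mathematical Society} 103, 172--176.
\bibitem[Brier(1950)]{Brier} Brier, G. (1950). Verification of forecasts expressed in terms of probability. \emph{Monthly Weather Review} 78, 1--3.
\bibitem[Carroll(2017)]{Carroll} Carroll, G. (2017). Robustness and separation in multidimensional screening. \emph{Econometrica} 85, 453--488.
\bibitem[Courty and Li(2000)]{CourtyLi} Courty, P. and H. Li (2000). Sequential screening. \emph{Review of Economic Studies} 67, 697--717.
\bibitem[Daskalakis et~al.(2017)]{DDT} Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017). Strong duality for a multiple-good monopolist. \emph{Econometrica} 85, 735--767.
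\bibitem[Es\H{o} and Szentes(2007)]{EsoSzentes} Es\H{o}, P. and B. Szentes (2007). Optimal information disclosure in auctions and the handicap auction. \emph{Review of Economic Studies} 74, 705--731.
\bibitem[Gao(2025)]{Gao} Gao, E. (2025). Multidimensional sequential screening. arXiv:2512.23274.
\bibitem[Hart and Reny(2015)]{HartReny} Hart, S. and P. Reny (2015). Maximal revenue with multiple goods: Nonmonotonicity and other observations. \emph{Theoretical Economics} 10, 893--922.
\bibitem[Jackson and Sonnenschein(2007)]{JacksonSonnenschein} Jackson, M. and H. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75, 241--257.
\bibitem[Kwak(2026)]{Kwak} Kwak, C. (2026). When is separate sales optimal? \emph{Review of Economic Studies}, forthcoming.
\bibitem[Li and Shi(2025)]{LiShi} Li, H. and X. Shi (2025). Stochastic sequential screening. University of Toronto Working Paper 793.
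\bibitem[Manelli and Vincent(2006)]{ManelliVincent} Manelli, A. and D. Vincent (2006). Bundling as an optimal selling mechanism for a multiple-good monopolist. \emph{Journal of Economic Theory} 127, 1--35.
\bibitem[McAfee et~al.(1989)]{MMW} McAfee, R. P., J. McMillan, and M. Whinston (1989). Multiproduct monopoly, commodity bundling, and correlation of values. \emph{Quarterly Journal of Economics} 104, 371--383.
\bibitem[Mikami(2026)]{Mikami} Mikami, S. (2026). Optimality of separate selling with finite-support values. arXiv:2611.06101.
\bibitem[Myerson(1981)]{Myerson} Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\bibitem[Pavan et~al.(2014)]{PST} Pavan, A., I. Segal, and J. Toikka (2014). Dynamic mechanism design: A Myersonian approach. \emph{Econometrica} 82, 601--653.
\end{thebibliography}

\appendix
\section*{Appendix A: Omitted Proofs}

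Throughout, $\kappa$ and $K$ denote positive constants that do not depend on the types or on the small parameters $\epsilon$ and $\delta$. Their values may change from line to line.

\subsubsection*{PROOF OF LEMMA \ref{formulation}}

\begin{proof}
Type $\gamma$ obtains $\E_\gamma u_{\gamma'}-t_1(\gamma')$ by reporting $\gamma'$. The derivative of this payoff in $\gamma$ is $D(u_{\gamma'},\gamma)$, which is uniformly bounded. By the envelope theorem, type $\gamma$'s truthful payoff is $U_0+U(\gamma)$, where $U_0\ge0$ is the payoff of type $\lo\gamma$. Given this formula, the loss from reporting $\gamma'$ is $s_u(\gamma',\gamma)$. Revenue is surplus minus the buyer's payoff, which is $J(u)-U_0$ after integrating by parts. For the converse, set $t_1(\gamma)=\E_\gamma u_\gamma-U(\gamma)$.

Differentiating $f=c(z|\gamma)\prod_jf^j$ gives
$$f_\gamma=\sum_j\frac{\partial}{\partial\theta^j}\left(f\,\frac{F^j_\gamma}{f^j}\right)+\sigma f.$$
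Since $F^j_\gamma=0$ at both ends of the support, integrating by parts gives the first equality in \eqref{L}. Integrating by parts again gives the second.
\end{proof}

\subsubsection*{PROOF OF LEMMA \ref{static}}

\begin{proof}
If $u_p$ maximizes $L_\gamma$, then \eqref{add} shows that $p$ is interior and satisfies \eqref{T1}. So assume \eqref{T1}. The normal component of $\phi$ then vanishes on the interior faces of $R_S=R_S(p)$, and the left side of \eqref{T2} equals $\int_{R_S}w\,d\mu_\gamma$. The overlaps of the regions are $|\mu_\gamma|$-null.

For any contract $u$, the difference $u-u_p$ agrees on $R_S$ with a member of $\mathcal K_S$. Summing \eqref{T2} over $S$ therefore gives $L_\gamma(u)\le L_\gamma(u_p)$. Conversely, take $w\in\mathcal K_S$. For small $\epsilon>0$,
$$u^\epsilon=\max\Big\{\sum_{j\in S}(\theta^j-p^j)+\epsilon w,\ \max_{T\ne S}\sum_{j\in T}(\theta^j-p^j)\Big\}$$
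is a contract. The ratio $(u^\epsilon-u_p)/\epsilon$ is bounded and converges to $w\one_{R_S}$ off the overlaps. Optimality of $u_p$ and dominated convergence give \eqref{T2}. Taking $w=\pm1$ gives $hd=0$.

Now suppose \eqref{bound} holds and $hd=0$. By continuity, \eqref{T1} holds. In percentile coordinates $R_S$ is a box $Q$ with a corner at $z_*$. Regard $w\in\mathcal K_S$ as a function of $z$, with Lebesgue average $\bar w$ on $Q$. In one dimension,
$$\int_0^\ell|w-\bar w|\le\frac1\ell\int_0^\ell\!\!\int_0^\ell|w(x)-w(y)|\,dx\,dy\le2\int_0^\ell x|w'(x)|\,dx.$$
Averaging over one coordinate at a time, and using that each average is an $L^1$ contraction, gives $\int_Q|w-\bar w|\le2\sum_j\int_Q|z^j-z_*^j|\,|\partial w/\partial z^j|$. Since $h\int_Qc_\gamma=hd_S=0$, condition \eqref{bound} yields
$$\big|h\,\E_\gamma[\one_{R_S}w\sigma]\big|=h\Big|\int_Q(w-\bar w)c_\gamma\Big|\le\sum_j\int_Qc\,f^j|\phi^j|\Big|\frac{\partial w}{\partial z^j}\Big|=-\E_\gamma[\one_{R_S}\nabla w\cdot\phi].$$
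This is \eqref{T2}. The argument used only that $h\ge0$.
\end{proof}

\subsubsection*{PROOF OF LEMMA \ref{link}}

\begin{proof}
It suffices to treat $u=u_p$ with $p^1,p^2$ at least $\eta$ from the ends. For a lottery, modify those price vectors, leave the others unchanged, and average.

Let $I_j=\one\{\theta^j>p^j\}$, $x_j(\gamma)=\E_\gamma I_j$, and $y_j=x_j(\gamma')$. By A1$^+$, $x_j'\ge\kappa$ for $j=1,2$. Raise the price of each bundle $S$ by
$$b_S=\epsilon(\one_{1\in S}-y_1)(\one_{2\in S}-y_2)+\alpha\one_{1\in S}.$$
The resulting contract is
$$u^\epsilon=u_p-\epsilon(I_1-y_1)(I_2-y_2)-\alpha I_1+r.$$
Here $0\le r\le2\max|b_S|$, and $r=0$ unless $|\theta^j-p^j|\le2\max|b_S|$ for some $j\in\{1,2\}$. Hence the integrals of $r$ against $f_\gamma$, $f_{\gamma\gamma}$, and $|\mu_{\gamma'}|$ are all $O((\epsilon+|\alpha|)^2)$. By independence,
$$\Phi(\gamma):=\E_\gamma[u^\epsilon-u_p]=-\epsilon(x_1(\gamma)-y_1)(x_2(\gamma)-y_2)-\alpha x_1(\gamma)+\E_\gamma r.$$
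So $\Phi'(\gamma')=-\alpha x_1'(\gamma')+O((\epsilon+|\alpha|)^2)$. By the intermediate value theorem, this vanishes for some $\alpha\in[-K\epsilon^2,K\epsilon^2]$. Take the smallest such $\alpha$, which is a measurable choice. The last two terms of $\Phi$ then have zero total derivative at $\gamma'$ and second derivative $O(\epsilon^2)$. Therefore
$$\Phi(\gamma)-\Phi(\gamma')\le\big(-\kappa^2\epsilon+O(\epsilon^2)\big)(\gamma-\gamma')^2.$$

It remains to bound the cost. For smooth $a_1(\theta^1)$ and $a_2(\theta^2)$, independence and the product rule give
$$\int a_1a_2\,d\mu_{\gamma'}=\E_{\gamma'}[a_2]\int a_1\,d\mu_{\gamma'}+\E_{\gamma'}[a_1]\int a_2\,d\mu_{\gamma'}.$$
By dominated convergence, this extends to $a_j=I_j-y_j$, for which the right side is zero. Thus $L_{\gamma'}(u^\epsilon)-L_{\gamma'}(u_p)=O(\epsilon^2)$.
\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{main}}

\begin{proof}
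A separate mechanism $u$ earns $J(u)$. Because $L_\gamma$ is linear, Lemma \ref{static} shows that $u_\gamma$ maximizes $L_\gamma$ if and only if its strike prices pass the test with probability one. Sufficiency now follows from Lemma \ref{formulation}.

For necessity, suppose $u$ is optimal but $J(u)<\int\max L_\gamma\,dG$. I construct a feasible mechanism that earns more.

\medskip\noindent\textbf{Reduction to creating slack.} Let $\tau:\Gamma\to\mathbb R$ be strictly increasing, and put
$$T(\gamma',\gamma)=\int_{\gamma'}^\gamma(\tau(t)-\tau(\gamma'))\,dt\ge0.$$
Take a fine grid in $\Gamma$. Assign the zero contract to the first two and last two grid points, and a maximizer of $L_\gamma$ to each of the others. Interpolate linearly in $\tau$. Since $L_\gamma$ is continuous in $\gamma$ uniformly over contracts, the resulting family $\tilde u$ has $J(\tilde u)>J(u)$ if the grid is fine enough. It vanishes near both ends of $\Gamma$. It is Lipschitz in $\tau$, so $s_{\tilde u}\ge-KT$.

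It suffices to find, for all small $\epsilon>0$, a family $u^\epsilon$ such that:
\begin{enumerate}
\item[(a)] $J(u^\epsilon)\ge J(u)-O(\epsilon^2)$;
\item[(b)] $s_{u^\epsilon}\ge0$ everywhere, and $s_{u^\epsilon}\ge\kappa\epsilon T$ wherever $s_{\tilde u}\ne0$;
\item[(c)] its payoff function $U^\epsilon$ is nonnegative, and is bounded away from zero outside each neighborhood of $\lo\gamma$, uniformly in $\epsilon$.
\end{enumerate}
Indeed, set $\delta=\kappa\epsilon/(2K)$ and consider $(1-\delta)u^\epsilon+\delta\tilde u$. Its slack is nonnegative by (b). Its payoff function is nonnegative by (c), because $\tilde u$ vanishes near $\lo\gamma$. By (a), it earns at least $J(u)+\delta(J(\tilde u)-J(u))-O(\epsilon^2)>J(u)$.

\medskip\noindent\textbf{Case N1.} Take $\tau(\gamma)=\gamma$. Replace the mechanism for the good $j$ in N1 by the weakly decreasing pointwise optimal prices $p^j(\gamma)$. By \eqref{add} this does not lower $J$, so the new mechanism is also optimal and has the same $J$. Obtain $u^\epsilon$ by changing these prices to $p^j(\gamma)-\epsilon\gamma$. Since $\phi^j(\gamma,p^j(\gamma))=0$, (a) holds. The prices stay in a compact interior set, on which $-F^j_\gamma\ge\kappa$. So \eqref{add} shows that good $j$ contributes slack at least $\kappa\epsilon T$ and marginal rent at least $\kappa$. The other goods contribute nonnegative amounts to both. This gives (b) and (c).

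\medskip\noindent\textbf{Case N3.} Choose $\eta>0$ so that $\phi^j<0$ below $\lo\theta^j+\eta$ and $\phi^j>0$ above $\hi\theta^j-\eta$. Truncating prices to $[\lo\theta^j+\eta,\hi\theta^j-\eta]$ preserves monotonicity, and raises $J$ if it affects a positive measure of types. So the prices lie in this range for all interior types. At the two extreme types, replace the prices by their one-sided limits. Take $\tau=-\sum_jp^j$, which is strictly increasing. By \eqref{add}, $s_u\ge\kappa T$ and $D(u_\gamma,\gamma)\ge\kappa$, so $u^\epsilon=u$ works.

\medskip\noindent\textbf{Case N2.} Let goods $1$ and $2$ be independent, and take $\tau(\gamma)=\gamma$. Lemma \ref{link} applies only to interior contracts, so I first show that enough of the $u_\gamma$ are interior.

\emph{Step 1: For almost every $\gamma$, no strike price has an atom at an end of its support.} Let $m(\gamma)$ be the total mass of these atoms. Let $v$ be an option menu whose prices are interior and fall linearly in $\gamma$, so that $s_v\ge\kappa(\gamma-\gamma')^2$. Fix $B>0$ and start from $(1-\delta)u+\delta v$. In each contract $u_{\gamma'}$, move the atoms inward by $B\delta$.

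Up to a constant, this changes the contract by $O(B\delta)$ on strips of width $B\delta$. So it changes the first two derivatives of its expected value in $\gamma$ by $O(B^2\delta^2)$. Restore the marginal rent at $\gamma'$ exactly by moving one price in $v_{\gamma'}$ by $O(B^2\delta)$. The slack is then at least $(\kappa\delta-O(B^2\delta^2))(\gamma-\gamma')^2$, which is nonnegative for small $\delta$. Payoffs are nonnegative because all contracts are additive.

By \eqref{add} and the signs of $\phi^j$ near the ends, $J$ rises by at least
$$\kappa B\delta\int m\,dG-K\delta-O(B^2\delta^2),$$
where $\kappa$ and $K$ do not depend on $B$. If $\int m\,dG>0$, taking $B$ large and then $\delta$ small contradicts optimality.

\emph{Step 2: For almost every $\gamma'$, the contract $u_{\gamma'}$ maximizes $L_{\gamma'}$ among additive contracts with the same marginal rent at $\gamma'$.} Otherwise, by Step 1 and the measurable maximum theorem, there are $\eta>0$ and a positive-measure set of types on which $u_{\gamma'}$ is $\eta$-interior and some measurably chosen $\hat u_{\gamma'}$ has the same marginal rent and a value of $L_{\gamma'}$ higher by at least $\eta$. On this set, replace $u_{\gamma'}$ by $(1-\delta)u_{\gamma'}^\epsilon+\delta\hat u_{\gamma'}$, with $u^\epsilon_{\gamma'}$ from Lemma \ref{link}.

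This leaves $U$ unchanged. The slack at report $\gamma'$ rises by at least $((1-\delta)\kappa\epsilon-K\delta)(\gamma-\gamma')^2$. If $\delta$ is a small fixed multiple of $\epsilon$, the new family is feasible and $J$ rises at first order, a contradiction.

\emph{Step 3: Contracts with intermediate marginal rents are uniformly interior.} Let $\Gamma^*$ be the full-measure set of types satisfying Steps 1 and 2. By A1$^+$ and \eqref{add}, the marginal rents of additive contracts fill an interval $[0,\hi D(\gamma')]$. Its ends are attained only by the zero contract and by $\sum_j\theta^j$. For $\zeta>0$, define
$$\Gamma_\zeta=\{\gamma'\in\Gamma^*:\ \zeta\le D(u_{\gamma'},\gamma')\le\hi D(\gamma')-\zeta\}.$$
The constrained maximum in Step 2 is a bounded concave function of the marginal rent. For $\gamma'\in\Gamma_\zeta$, it therefore has a supergradient $\lambda$ with $|\lambda|\le K/\zeta$. Then $u_{\gamma'}$ maximizes $L_{\gamma'}-\lambda D(\cdot,\gamma')$ among additive contracts. Its prices are thus pointwise optimal for the bounded weight $h+\lambda$. Hence $u_{\gamma'}$ is $\eta$-interior for some $\eta$ that depends only on $\zeta$.

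\emph{Step 4: For some $\zeta>0$, if $\gamma'\in\Gamma^*\setminus\Gamma_\zeta$ and $s_{\tilde u}(\gamma',\gamma)\ne0$, then $s_u(\gamma',\gamma)\ge\zeta$.} Otherwise, by compactness, there are $(\gamma'_k,\gamma_k)\to(\gamma',\gamma)$ with $s_{\tilde u}(\gamma'_k,\gamma_k)\ne0$ and $s_u(\gamma'_k,\gamma_k)\to0$, along which $u_{\gamma'_k}$ converges either to zero or to $\sum_j\theta^j$.

In the first case, $s_u(\gamma'_k,t)\to U(t)-U(\gamma')$ uniformly in $t$. Since slack is nonnegative, both $\gamma'$ and $\gamma$ minimize $U$. By Step 1, $U$ is strictly increasing, so $\gamma=\gamma'=\lo\gamma$. In the second case, the same argument applies to the strictly decreasing function $U(t)-\E_t\sum_j\theta^j$ and gives $\gamma=\gamma'=\hi\gamma$. Either way $s_{\tilde u}(\gamma'_k,\gamma_k)=0$ for large $k$, because $\tilde u$ vanishes near the ends. This is a contradiction.

\emph{Step 5: Construction of $u^\epsilon$.} Fix $\zeta$ from Step 4. Apply Lemma \ref{link} to $u_{\gamma'}$ for $\gamma'\in\Gamma_\zeta$, and leave $u_{\gamma'}$ unchanged on $\Gamma^*\setminus\Gamma_\zeta$. Then $U^\epsilon=U$, so (c) holds. Lemma \ref{link} gives (a), and gives (b) for reports in $\Gamma_\zeta$. Step 4 gives (b) for the other reports in $\Gamma^*$. To each report in the null set $\Gamma\setminus\Gamma^*$, assign a limit of the new contracts along a sequence in $\Gamma^*$ converging to it. Since $s_{\tilde u}$ is continuous, (b) passes to the limit.
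\end{proof}

\subsubsection*{PROOF OF COROLLARIES \ref{indep}--\ref{allmarg}}

\begin{proof}
Under independence, $\sigma=0$. For any contract, $\bar q^j(\theta^j)=\E_\gamma[\partial_ju\,|\,\theta^j]$ is weakly increasing with values in $[0,1]$. So $L_\gamma(u)=\sum_j\int\bar q^j\phi^jf^j$ is an average of values $L_\gamma(u_p)$. By Lemma \ref{static}, $p$ passes the test exactly when its coordinates are pointwise optimal. Theorem \ref{main} with N2 gives the first claim of Corollary \ref{indep}. For the second, unique maximizers are continuous in $\gamma$. Adding the incentive constraints of two types shows that deterministic one-good prices must be weakly decreasing.

In Corollary \ref{finite}, N1 holds, and by \eqref{add} the option menu $p(\gamma)$ is best among separate mechanisms. Apply Theorem \ref{main} and Lemma \ref{static} to it.

In Corollary \ref{allmarg}, A3 is sufficient, as noted after Theorem \ref{main}. For necessity, rescale $\Gamma$ to $[0,1]$, take $G$ uniform, and fix $\alpha\in(0,1)^n$. Let $y^j=\theta^j+\alpha^j$ have density $1+a\gamma(2y^j-1)$ on $[0,1]$. Then
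$$\phi^j=\theta^j-\frac{a(1-\gamma)y^j(1-y^j)}{1+a\gamma(2y^j-1)},$$
and A1$^+$ and A2 hold for small $a>0$. Corollary \ref{finite} and continuity give $C_\gamma(z_*|\gamma)=d_\emptyset(\gamma)=0$ for all $\gamma$. As $a\to0$, we have $z_*\to\alpha$, so $C_\gamma(\alpha|\gamma)=0$.
\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{lists}}

\begin{proof}
Write $\epsilon=\|c-c_0\|_{C^2}$. I first construct $P(\gamma)$, then show that it uniquely maximizes $L_\gamma$ among all contracts, and then check feasibility. By A2$^+$, each $p^j$ is $C^1$ with strictly negative derivative.

\medskip\noindent\textbf{Step 1: The price list.} Let $M_S(P,\gamma)=\mu_\gamma(R_S(P))$. These numbers sum to $L_\gamma(1)=0$, and $\partial L_\gamma(u_P)/\partial P_S=-M_S$.

The map $M$ is $C^1$ near the graph of $P^0$. To see this, note that the densities of $\mu_\gamma$ are continuous with continuous derivatives in $\gamma$. For a continuous density and $T\ne S$, the derivative in $P_T$ of its integral over $R_S(P)$ is its integral over $R_S(P)\cap R_T(P)$, divided by $|S\triangle T|^{1/2}$. This is continuous in $P$ by dominated convergence. Indeed, the hyperplane separating $S$ from $T$ is not a face of $\Theta$, and no other constraint defining $R_S(P)$ is parallel to it, because no three vertices of a cube are collinear. The derivative in $P_S$ follows from invariance to adding a constant to $P$. On each face of $\Theta$ the decision about one good is fixed, and the same argument applies to the other goods. These formulas also show that $M$ converges in $C^1$ to its value under $c_0$ as $\epsilon\to0$.

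By the divergence theorem, $M_S$ is the inward flux of $\phi f$ through the interior faces of $R_S(P)$, minus $h\int_{R_S(P)}\sigma f$. In particular,
$$M(P^0(\gamma),\gamma)=-h\,d(\gamma).$$
Now take $c=c_0$ and $P=P^0+b$. The face shared with $S\triangle\{j\}$ moves to $\theta^j=p^j+b_{S\cup\{j\}}-b_{S\setminus\{j\}}$. Its inward flux is $\omega_{S,j}(b_S-b_{S\triangle\{j\}})+o(|b|)$. Every other interior face has area $O(|b|)$, and the normal component of $\phi$ on it is $O(|b|)$. So $\partial_PM=\Delta_\gamma$ at $P^0$ when $c=c_0$.

The implicit function theorem and compactness of $\Gamma$ now give, for small $\epsilon$, a locally unique solution $P(\gamma)$ of $M=0$ with $P_\emptyset=0$. It satisfies $P\to P^0$ in $C^1(\Gamma)$ as $\epsilon\to0$, and $P-P^0=h\Delta_\gamma^{-1}d+o(h|d|)$. Integrating $-M$ along the segment from $P^0$ to $P$ gives
\begin{equation}\label{gain}
L_\gamma(u_P)-L_\gamma(u_{P^0})=\left(\tfrac12+o(1)\right)h^2\,d\cdot\Delta_\gamma^{-1}d.
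\end{equation}

\medskip\noindent\textbf{Step 2: A Poincar\'e inequality.} Let $R$ be a bounded convex set containing a ball of radius $2\rho$, and let $B$ be the concentric ball of radius $\rho$. For Lipschitz $v$ with average $v_B$ on $B$,
\begin{equation}\label{poincare}
\int_R|v-v_B|\le\frac{2^n|R|\operatorname{diam}R}{\rho|B|}\int_R\operatorname{dist}(x,\partial R)\,|\nabla v(x)|\,dx.
\end{equation}
To prove this, put $\xi=(1-t)x+ty$ for $x\in R$, $y\in B$, and $t\in[0,1]$. The left side is at most
$$\frac{\operatorname{diam}R}{|B|}\int_0^1\!\!\int_R\int_B|\nabla v(\xi)|\,dy\,dx\,dt.$$
Substitute $\xi$ for $x$ when $t\le1/2$, and for $y$ otherwise. The Jacobian factor is at most $2^n$, and the remaining variable contributes at most $|R|$. By convexity, $t\le\operatorname{dist}(\xi,\partial R)/\rho$. Integrating over $t$ gives \eqref{poincare}.

\medskip\noindent\textbf{Step 3: Optimality among all contracts.} Fix $\gamma$ and $S$, and write $R=R_S(P(\gamma))$ and $\delta=2\max_T|P_T-P_T^0|$. Define
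$$(x^j,\psi^j)=\begin{cases}(\theta^j-p^j,\ \phi^jf)&\text{if }j\in S,\\ (p^j-\theta^j,\ -\phi^jf)&\text{if }j\notin S.\end{cases}$$
Let $\ell_j\ge\kappa$ be the largest value of $x^j$ on $\Theta$. The region $R$ is cut out of $\Theta$ by inequalities $\sum_{i\in T}x^i\ge\beta_T$, one for each nonempty $T$, with $|\beta_T|\le\delta$. So $R$ is convex and contains $\prod_j[\delta,\ell_j]$. Every line in direction $j$ that meets $R$ meets it in an interval $[r_j,\ell_j]$, where $r_j$ depends on $x^{-j}$ and $|r_j|\le n\delta$. Let $\psi^j_0$ be the value of $\psi^j$ at the point of that line where $x^j=r_j$. It is $O(\delta)$.

Let $v$ be Lipschitz. On each such line, the $j$th part of $\mu_\gamma$ contributes
$$\psi^jv\big|_{x^j=\ell_j}-\int_{r_j}^{\ell_j}v\,\partial_j\psi^j=\int_{r_j}^{\ell_j}\psi^j\partial_jv+\psi_0^j\,v\big|_{x^j=r_j}.$$
Also,
$$v\big|_{x^j=r_j}=\frac1{\ell_j-r_j}\int_{r_j}^{\ell_j}\big[v-(\ell_j-x^j)\partial_jv\big].$$
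Combining the two identities gives
\begin{equation}\label{cell}
\int_Rv\,d\mu_\gamma=\sum_j\int_R\tilde\psi^j\,\partial_jv+\int_Rv\,e,
\end{equation}
where
$$\tilde\psi^j=\psi^j-\psi^j_0+\psi_0^j\,\frac{x^j-r_j}{\ell_j-r_j},\qquad e=\sum_j\frac{\psi_0^j}{\ell_j-r_j}-h\sigma f.$$
We have $|e|\le K(\delta+\epsilon)$. Taking $v=1$ shows that $\int_Re=M_S=0$.

By A2$^+$, $\partial_j\psi^j\ge\kappa$ on a fixed strip around $x^j=0$, and $\psi^j\ge\kappa$ for $x^j$ above that strip. For small $\epsilon$, it follows that on $R$,
$$\tilde\psi^j\ge\kappa(x^j-r_j)\ge\kappa\operatorname{dist}(x,\partial R).$$

Now let $u$ be any contract and set $v=u_P-u$. On $R$, every $\partial v/\partial x^j$ is nonnegative. Since $\int_Re=0$, we can replace $v$ by $v-v_B$ in the last term of \eqref{cell}. Then \eqref{poincare}, whose constant is uniform in $\gamma$ and $S$, gives
$$\int_Rv\,d\mu_\gamma\ge\big(\kappa-K(\delta+\epsilon)\big)\int_R\operatorname{dist}(x,\partial R)\,|\nabla v|.$$
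The coefficient is positive for small $\epsilon$. Summing over $S$ gives $L_\gamma(u_P)\ge L_\gamma(u)$, with equality only if $u-u_P$ is constant.

\medskip\noindent\textbf{Step 4: Feasibility.} We have
$$\frac{\partial}{\partial\gamma'}D(u_{P(\gamma')},\gamma)=-\sum_SP_S'(\gamma')\int_{R_S(P(\gamma'))}f_\gamma(\theta|\gamma)\,d\theta.$$
As $\epsilon\to0$, this converges uniformly to $\sum_j(p^j)'(\gamma')F^j_\gamma(p^j(\gamma')|\gamma)\ge\kappa$. So for small $\epsilon$, the marginal rent is increasing in the report, and the slack is nonnegative. Similarly, $D(u_{P(\gamma)},\gamma)$ converges uniformly to $D(u_{p(\gamma)},\gamma)\ge\kappa$, so $U\ge0$.

Lemma \ref{formulation} and Step 3 now give part 1. The option menu $p(\gamma)$ is best among separate mechanisms, so Step 1 and \eqref{gain} give part 3. Part 2 follows because $d$ is continuous and $d\cdot\Delta_\gamma^{-1}d>0$ whenever $d\ne0$.
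\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{pool}}

\begin{proof}
Let $\Gamma=[0,1]$ and $\Theta=[-1,1]^2$, and choose $G$ so that $h$ is not weakly decreasing. Let $b$ be smooth, zero on $[-1,1/2]$, and positive on $(1/2,1]$, with integral one. Put $\beta(y)=b(y)-b(-y)$. Let $\lambda$ be smooth, odd, supported in $(-1/2,1/2)$, and equal to $y$ near zero. Define
$$f=\tfrac14\big[1+\lambda(\theta^1)\beta(\theta^2)+\beta(\theta^1)\lambda(\theta^2)\big]+a\gamma\big[b(\theta^1)b(\theta^2)-b(-\theta^1)b(-\theta^2)\big].$$
This is a positive density if $\max|\lambda|$ and $a>0$ are small. The marginals are $f^j=\frac12+a\gamma\beta$, so A1$^+$ holds. On $[-1/2,1/2]$ we have $\phi^j=\theta^j-2ah$.

Iron $h$ as in \cite{Myerson}: Let $H$ be the derivative of the least concave majorant of $\int_0^\gamma h\,dG$, viewed as a function of $G(\gamma)$. Then $H$ is weakly decreasing and $0\le H\le\max h$. The function $\Lambda(\gamma)=\int_0^\gamma(H-h)\,dG$ is nonnegative, vanishes at $0$ and $1$, and is not identically zero. Also, $H$ is constant on each interval where $\Lambda>0$.

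Because $f$ is affine in $\gamma$, the marginal rent $D(u)$ does not depend on the type. Adding the incentive constraints of two types shows that $D(u_\gamma)$ is weakly increasing in any feasible mechanism. Hence $\int(H-h)D(u_\gamma)\,dG=-\int\Lambda\,dD(u_\gamma)\le0$, and
$$J(u)\le\int_\Gamma\big(\E_\gamma[\theta\cdot\nabla u_\gamma]-H(\gamma)D(u_\gamma)\big)\,dG.$$
Equality holds for the option menu $p^1=p^2=2aH$. It remains to show that this menu maximizes the integrand, which I do by applying Lemma \ref{static} with weight $H$.

With that weight, $f^j\phi^j=z^j-z_*^j$ on $[-1/2,1/2]$. Outside this interval, $f^j\phi^j$ has the sign of $\theta^j$ and absolute value at least $1/5$ for small $a$. Since $c$ is bounded away from zero and $c_\gamma=O(a)$, condition \eqref{bound} holds for small $a$. For $t$ near zero,
$$\Pr(\theta^1>t>\theta^2\,|\,\gamma)=\frac{1-t^2}4-\frac12\int_t^1\lambda,$$
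which is constant in both $t$ and $\gamma$. The marginals are identical, so holding the two strike percentiles fixed moves the two thresholds together. Therefore $d_{\{1\}}=0$, and with two goods this gives $d=0$.

The menu is thus optimal. But the true virtual value at its prices is $2a(H-h)$, which is nonzero for a positive measure of types.
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{lottery}}

\begin{proof}
Fix a closed square $Q$ in the interior of $\Theta$ on which both valuations are negative. Let $\chi\ge0$ be a nonzero smooth function supported in the interior of $Q$. With $\xi=(2,1)$, define
$$\psi=M^{-4}\chi\cos(M\xi\cdot\theta),\qquad k=\partial_1\partial_2(\partial_1^2-\partial_2^2)\psi=6\chi\cos(M\xi\cdot\theta)+O(M^{-1}),$$
$$f=f^1f^2+\frac{M^{5/2}}N\sin(N\gamma)\,k(\theta).$$
I take $M$ large and then $N$ large. Both marginals of $k$ vanish, so $f$ is a positive density with the required marginals, as close to $f^1f^2$ as desired. If $L^0_\gamma$ is the objective under independence, then
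$$L_\gamma(u)=L^0_\gamma(u)+\frac{M^{5/2}}N\sin(N\gamma)\int(\theta\cdot\nabla u)k-hM^{5/2}\cos(N\gamma)\int uk.$$
Let $p=p(\gamma)\ge0$ be the vector of zeros of the virtual values. Then $u_p$ maximizes $L^0_\gamma$ and vanishes on $Q$.

Let $u$ be a deterministic contract. If it is constant on $Q$, then $L_\gamma(u)=L_\gamma^0(u)\le L_\gamma(u_p)$. Otherwise some $\theta\in Q$ buys a nonempty bundle. So does every type with higher values for the goods in that bundle and lower values for the rest. A good with virtual value below $-\kappa$ is then allocated on a set of measure at least $\kappa$. Hence $L^0_\gamma(u)\le L_\gamma^0(u_p)-\kappa$, with $\kappa$ independent of $M$ and $N$.

The distribution $\partial_1\partial_2u$ consists of bounded multiples of length measure on at most two segments, with directions $(1,\pm1)$. Along such a segment, $(\partial_1^2-\partial_2^2)\psi$ is the tangential derivative of $(\partial_1\mp\partial_2)\psi$, up to a constant factor. Therefore
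$$\Big|\int uk\Big|\le K\|\nabla\psi\|_\infty=O(M^{-3}).$$
For large $M$ and $N$, it follows that $L_\gamma(u)<L_\gamma(u_p)$. So $u_p$ maximizes $L_\gamma$ among deterministic contracts, and the option menu is the best deterministic mechanism. The first-order conditions in the bundle prices give $hd=0$, so $d\equiv0$ by continuity.

Finally, choose $t_0$ with $\xi\cdot\theta+t_0\ge1$ on $\Theta$. For a small fixed $a>0$, the functions
$$w_\pm=a\left[\tfrac12(\xi\cdot\theta+t_0)^2\pm M^{-2}\cos(M\xi\cdot\theta)\right]$$
are contracts. Quadratics integrate to zero against $k$, so
$$\int w_\pm k=\pm aM^{-2}\Big(3\int\chi+o(1)\Big).$$
Consider the positive-measure set of types in the lower half of $\Gamma$ with $|\cos(N\gamma)|\ge1/2$. For each such type, one choice of sign gives $L_\gamma(w_\pm)\ge\kappa M^{1/2}-K$, which exceeds $L_\gamma(u_p)$ for large $M$. By Lemma \ref{static} and Theorem \ref{main} with N1, the option menu is not optimal.
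\end{proof}

\end{document}
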